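\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{c\ell}
\DeclareMathOperator{\sfl}{sf}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rStr}{{}^{R}\!\Str}
\newcommand{\rch}{{}^{R}\!\ch}
\newcommand{\AS}{\mathbf{I}}
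\newcommand{\epeta}{\widehat{\eta}_{\mathrm{ep}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{An index formula for end-periodic Dirac families\\ without the Fredholm hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an index formula for families of end-periodic Dirac operators which are not assumed to be Fredholm, with fibers of either parity. For even-dimensional fibers, every family has an end-periodic smoothing perturbation with a spectral gap, and we compute the renormalized Chern character of its kernel, which may have infinite rank. A Fredholm perturbation of period $k$ exists exactly when $k$ annihilates the index class of the furled-up family. For such perturbations we compute the Chern character of the index bundle and prove a relative index theorem in integral $K$-theory. The contribution of the end is the integral over a circle of a Bismut-Cheeger eta form.
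\end{abstract}

\tableofcontents

\section{Introduction and main results}

A family of Dirac operators on the closed $n$-dimensional fibers of a bundle $X\to B$ has an index in $K^n(B)$. Using Quillen's superconnections \cite{quillen}, Bismut \cite{bismut} computed its Chern character by following the form $\Str(e^{-A_t^2})$ from $t=\infty$ to $t=0$. Bismut and Freed \cite{bf} treated odd $n$. The result is
\[
\ch(\Ind D(X))=\Big[\int_{X/B}\AS\Big],
\]
where the local index form $\AS$ is a constant multiple of $\widehat A(T(X/B))\wedge\ch'(E)$.

For fibers with boundary, the theory was built in two stages. Bismut and Cheeger \cite{bc} assumed that the boundary family is invertible, and found that an eta form must be subtracted. Melrose and Piazza \cite{mp1,mp2} removed this assumption, in both parities. By cobordism invariance the boundary family always has invertible smoothing perturbations, and there is an index formula for each of them.

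Fredholm theory on periodic ends is due to Taubes \cite{tau}. Here the end is half of an infinite cyclic covering $\wt Y$ of a closed \emph{furled-up manifold} $Y$. Mrowka, Ruberman and Saveliev \cite{mrs} computed the index of a single Dirac operator which is Fredholm on $L^2$, or becomes so on a weighted space; see \cite{sz} for general elliptic operators in dimension two. Taylor \cite[Theorem 6.2]{tay1} gave a formula for Fredholm families with even-dimensional fibers, which corresponds to the first stage above. In \cite{tay2} he determined the homotopy groups of the end-periodic smoothing group, and proposed invertible perturbations and a relative index theorem for families as the next steps.

The Fredholm hypothesis is a serious restriction. The signature operator never satisfies it on $L^2$ \cite[\S1]{mrs}, and may fail it for every weight (Example \ref{ex:signature}). Moreover, cobordism invariance now removes only part of the obstruction to a Fredholm perturbation. In this article we carry out the second stage, and we also treat the families for which the obstruction survives.

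By a \emph{perturbation} we mean a self-adjoint family $P$, the sum of a bundle map and a smoothing operator, which is bounded with all derivatives and has finite propagation along the end. We call $D+P$ \emph{gapped} if its nonzero spectrum is bounded away from zero, uniformly over $B$. The kernels then form a bundle, possibly of infinite rank, with a connection $\nabla_0$. Precise definitions are in \S\ref{sec:geometry}. The following statement collects Theorems \ref{thm:gapped}, \ref{thm:fredholm}, \ref{thm:gapexists}, \ref{thm:obstruction}, \ref{thm:relative} and Corollary \ref{cor:all}.

\begin{theorem*}
Let $M\to B$ be an end-periodic fiber bundle over a closed manifold, with fibers of any dimension $n\geq1$, compact part $Z$, height function $f:\wt Y\to\R$ and fundamental segment $W_0$. Let $D$ be any family of end-periodic Dirac operators on $M$. If $P$ is an end-periodic perturbation with $D+P$ gapped or Fredholm, then the eta form $\epeta(P)$ of \eqref{eq:eta} converges. Put
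\begin{equation}\label{eq:Xi}
\Xi(P)=\int_{Z/B}\AS-\int_{W_0/B}f\,\AS-\frac12\,\epeta(P).
\end{equation}
\begin{enumerate}[(a)]
\item If $D+P$ is gapped, then the renormalized Chern character $\rch(\nabla_0)$ equals $\Xi(P)$ up to an exact form. For even $n$, a smoothing $P$ with $D+P$ gapped always exists.
\item If $D+P$ is Fredholm, then $\Xi(P)$ is closed and represents the Chern character of $\Ind(D+P)\in K^n(B)$.
\item A perturbation of period $k$ with $D+P$ Fredholm exists if and only if
\[
k\cdot\Ind D(Y)=0\quad\text{in }K^n(B).
\]
In that case every class in $K^n(B)$ is the index of $D+P$ for a smoothing $P$ of period $k$, and some such $D+P$ is invertible. If $\Ind D(Y)$ has infinite order, then no perturbation, periodic or not, makes the family Fredholm.
\item If $P_0,P_1$ are end-periodic and $D+P_0$, $D+P_1$ are Fredholm, then their indices differ in $K^n(B)$ by the integral over $S^1$ of the higher spectral flow between their indicial families.
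\end{enumerate}
\end{theorem*}

For odd $n$ and $\Ind D(Y)\neq0$ there is no gapped end-periodic perturbation either, but (b) applies after a canonical enlargement of $M$ (Remark \ref{rem:enlarge}). The case of (b) with $P=0$ and $n$ even is the setting of \cite{tay1}. Even there, our eta form contains a term which is discarded in \cite{tay1}, and Remark \ref{rem:compare} shows that it is needed. Our proofs use no results of \cite{tay1,tay2}.

We regularize the supertrace with an exponential weight, as Melrose and Nistor \cite{mn} do with powers of a boundary defining function. The transgression formula then comes from a single commutator. The main analytic point is the long-time limit when the kernel has infinite rank. Such limits are known for the von Neumann trace on coverings (see \cite{ags} and its references), but the renormalized supertrace is not controlled by operator norms. We control it by interpolating between an unweighted estimate which decays and a weighted estimate which grows.

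Several other ideas are borrowed. Switching off the perturbation for small time comes from \cite{mp1}, and reducing an index theorem to the invertible case is in the spirit of Bunke's tamings \cite{bunke}. The last assertion of (c) uses Roe's averaging argument \cite{roe}. The cusp counterparts of (d) and of the invertibility in (c) are due to Melrose and Rochon \cite{mr}. For a single spin Dirac operator, Ruberman and Saveliev \cite{rs} obtain the Fredholm property by varying the metric.

\section{End-periodic fiber bundles and their perturbations}\label{sec:geometry}

Let $B$ be a closed manifold and $Y\to B$ a fiber bundle whose fibers $Y_z$ are closed, oriented, of dimension $n\geq1$, and possibly disconnected. Let $p:\wt Y\to Y$ be a principal $\Z$-bundle with generator $T$, and let $f:\wt Y\to\R$ be smooth with $f\circ T=f+1$. We assume that $f$ maps each fiber $\wt Y_z$ onto $\R$, as it does when the covering is nontrivial over $Y_z$.

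A fiber bundle $M\to B$ is \emph{end-periodic} if an open subset of $M$ is identified over $B$ with $\{f>0\}$, and there is a smooth proper function $\rho:M\to[0,\infty)$ equal to $f$ on $\{f\geq1\}$ and less than $1$ elsewhere. Put
\[
Z=M\setminus\{f>0\},\qquad W_0=\{0<f\leq1\}.
\]
We do not require $Z\to B$ to be a fibration. On $\wt Y$ we set $\rho=f$. Fix a cutoff $\phi$, a smooth function of $\rho$ which is $0$ for $\rho\leq2$ and $1$ for $\rho\geq3$. Multiplication by $\phi$ defines $J:L^2(\wt Y_z)\to L^2(M_z)$, with $JJ^*=\phi^2$.

We equip $M$ with a vertical metric, a horizontal distribution, and a Hermitian Clifford module $E$ of positive rank with a unitary Clifford connection. Over $\{f>0\}$ these data are pulled back from $Y$. They determine a Dirac family $D$ and the rescaled Bismut superconnection
\[
A_t=t^{1/2}D+A_{[1]}+t^{-1/2}A_{[2]},\qquad A=A_1 .
\]
For a function $h$ we have $[A_t,h]=t^{1/2}\cl(d_Vh)+d_Hh$, where $d_Vh$ and $d_Hh$ are the vertical and horizontal parts of $dh$. A tilde marks the corresponding objects on $\wt Y$, and brackets are supercommutators.

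For even $n$ the module $E$ is $\Z_2$-graded. For odd $n$ it is ungraded and we follow Quillen's convention: we adjoin an odd variable $\sigma$ with $\sigma^2=1$, multiply Clifford multiplication and all perturbations by $\sigma$ inside superconnections, and put $\Str(a+\sigma b)=\Tr b$. In both cases forms on the base are pulled out of $\Str$ to the left.

We quote two facts about a family $X\to B$ with closed fibers. They also fix the normalizations of $\AS$ and $\ch$.
\begin{enumerate}[label=(C\arabic*)]
\item As $t\to0$, the pointwise supertrace of the kernel of $e^{-A_t^2}$, viewed as a fiberwise density with values in $\Lambda T^*B$, is $\AS+O(t^{1/2})$ in $C^\infty$. The superconnection $dt\,\partial_t+A_t$ has the same curvature as the Bismut superconnection of $X\times\R_+\to B\times\R_+$ with vertical metric $t^{-1}g_{X/B}$, and the local index form of that family is pulled back from $X$. See \cite[\S\S10.3--10.5]{bgv} and \cite{bf}.
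\item The class $\Ind D(X)\in K^n(B)$ equals the topological index \cite{as,aps3}. Its Chern character is represented both by $\Str(e^{-A_t^2})$ and by $\int_{X/B}\AS$ \cite{bismut,bf}.
\end{enumerate}

A \emph{perturbation} on $M$ or $\wt Y$ is a self-adjoint family $P=V+S$, odd if $n$ is even, of the following kind. The term $V$ is a bundle endomorphism. The term $S$ has a smooth kernel on the fiber product over $B$, and $|\rho(x)-\rho(y)|$ is bounded on its support. Both $V$ and this kernel are bounded with all covariant derivatives. We call $P$ \emph{smoothing} if $V=0$.

A perturbation $P$ on $M$ has \emph{period $k$} if $P-J\wt PJ^*$ has compactly supported Schwartz kernel for a perturbation $\wt P$ on $\wt Y$ commuting with $T^k$. It is \emph{end-periodic} if it has period $1$. A perturbation of period $k$ is end-periodic for the data $(\wt Y/T^k,T^k,f/k)$, so results on end-periodic perturbations apply to it.

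We write $D_P=D+P$ and $\wt D_P=\wt D+\wt P$. The family $D_P$ is \emph{gapped} if there is $c>0$ such that $\spec\,(D_P^z)^2$ misses $(0,c)$ for all $z\in B$. It is \emph{Fredholm} if each $D^z_P:H^1\to L^2$ is. In that case $\Ind D_P$ is the index of $D_P^+$ for even $n$. For odd $n$ it is the index of $(D_P+is)_{s\in\R}$ in $K^0_c(B\times\R)=K^1(B)$.

\begin{remark}[Weights]
For even $n$ and real $\delta\in C^\infty(B)$ we have $e^{\delta\rho}D^+e^{-\delta\rho}=D^+-\delta\cl(d_V\rho)$. Thus index problems on weighted spaces are included among the end-periodic perturbations.
\end{remark}

The fibers have bounded geometry. Hence $D_P^z$ is self-adjoint with domain $H^1$, and its powers define the Sobolev spaces $H^s$ \cite{shubin}. Put $H^s_a=e^{-a\rho}H^s$. Over a small ball in $B$, radial parallel transport trivializes $M$, $\wt Y$ and $E$, compatibly on $\supp\phi$. By periodicity, the coefficients of our operators then have bounded derivatives of all orders, and so does $d\rho$. Smoothness of an operator family always refers to these trivializations. A family has \emph{order $j$} if it is smooth with values in the bounded maps $H^{s+j}_a\to H^s_a$ for all $s,a$. Perturbations have order $0$.

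Finally, choose a smooth $\kappa$ with $\kappa(t)=0$ for $t\leq1$ and $\kappa(t)=1$ for $t\geq2$. On $\widehat B=B\times(0,\infty)$ set
\[
A^P_t=A_t+t^{1/2}\kappa(t)P,\qquad \bA=dt\,\partial_t+A_t^P,\qquad F=\bA^2 .
\]
Then $F$ is a vertical operator and $F-tD^2$ has order $1$. For $u>0$ let $\bA_u=\sum_ju^{(1-j)/2}\bA_{[j]}$. The operator $e^{-\bA_u^2}$ is obtained from $e^{-uF}$ by multiplying the part of form degree $j$ by $u^{-j/2}$. With $\mu_u(z,t)=(z,ut)$ we have
\begin{equation}\label{eq:scaling}
\bA_u=\mu_u^*\bA\qquad\text{where }t,ut<1\text{ and where }t,ut>2 .
\end{equation}

\section{The indicial family and its index}

For $v\in C_c^\infty(\wt Y;E)$ and $\theta\in\R$, the Fourier-Laplace transform is
\[
\widehat v_\theta(p(x))=\sum_{j\in\Z}e^{i\theta f(T^jx)}v(T^jx).
\]
It satisfies $\widehat v_{\theta+2\pi}=e^{2\pi if}\widehat v_\theta$. This rule defines a Hermitian line bundle $L\to Y\times S^1$, where $S^1=\R/2\pi\Z$, with connection $d-i\theta\,df$. By Plancherel's theorem, $L^2(\wt Y_z)$ is the direct integral over $S^1$ of the spaces $L^2(Y_z;E\otimes L_\theta)$. A periodic operator $K$ becomes its \emph{indicial family} $K_\theta$, and multiplication by $f$ becomes $-i\partial_\theta$. Thus
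\begin{equation}\label{eq:indicial}
D_\theta=D(Y)-i\theta\cl(d_Vf),\qquad A_\theta=A(Y)-i\theta\,[\wt A,f],\qquad [K,f]_\theta=i\,\partial_\theta K_\theta .
\end{equation}
So $(D_\theta)$ is the Dirac family of $E\otimes L$ on $Y\times S^1\to B\times S^1$, and $d\theta\,\partial_\theta+A_\theta$ is its Bismut superconnection. A smooth family of smoothing operators $K_\theta$ on $E\otimes L$ corresponds to the periodic kernel
\begin{equation}\label{eq:kernel}
K(x,y)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta(f(y)-f(x))}K_\theta(p(x),p(y))\,d\theta ,
\end{equation}
cf.\ \cite[\S2]{mrs}. Its supertrace per period is therefore
\begin{equation}\label{eq:tau}
\tau(K):=\int_{W_0/B}\str K(x,x)\,dx=\frac1{2\pi}\int_0^{2\pi}\Str K_\theta\,d\theta .
\end{equation}
Taubes' criterion \cite[Lemma 4.3]{tau} extends to perturbed operators.

\begin{proposition}\label{prop:taubes}
Let $P$ be end-periodic, and let $D_{P,\theta}$ be the indicial family of $\wt D_P$. Then $D_P$ is Fredholm if and only if every $D^z_{P,\theta}$ is invertible. If $D_P$ is gapped, then so are $\wt D_P$ and $(D_{P,\theta})$.
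\end{proposition}

\begin{proof}
The resolvent of $D^z_{P,\theta}$ is continuous in $\theta$, so $\spec\wt D^z_P=\bigcup_\theta\spec D^z_{P,\theta}$. Translating compactly supported approximate eigensections to infinity shows that this set lies in the essential spectrum of $D_P^z$. This proves everything except the sufficiency of invertibility.

Suppose that $\wt D^z_P$ is invertible. The operator $\wt D_PJ^*-J^*D_P$ is bounded and has compactly supported kernel. Hence $\|\phi v\|\leq C(\|D_Pv\|+\|\zeta v\|)$ for some $\zeta\in C_c^\infty(M)$. After enlarging $\zeta$, the elliptic estimate gives the same bound for $\|v\|_{H^1}$. By Rellich's lemma the self-adjoint operator $D^z_P$ is Fredholm.
\end{proof}

The obstruction to perturbing $(D_\theta)$ to an invertible family lies in $K^n(B\times S^1)=K^n(B)\oplus K^{n-1}(B)$. Its second component vanishes because of the existence of $M$. This is a form of cobordism invariance, and the proof needs no fiberwise cross-section of the end.

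\begin{proposition}\label{prop:cobordism}
The index of $(D_\theta)$ is the pullback of $\Ind D(Y)$ under $\pr:B\times S^1\to B$.
\end{proposition}

\begin{proof}
Let $U$ be an open subset of $M$ or $Y$. Multiplying by the symbol class of the Dirac family and taking the topological index gives a homomorphism $i_U:K^j_c(U)\to K^{n+j}(B)$. By the excision property of the topological index, these maps commute with extension by zero.

Let $b$ generate $K^1(S^1)$, and let $a\in K^1(Y)$ be its pullback under $e^{2\pi if}$. The bundle $L$ is pulled back from a line bundle of degree $\pm1$ on $S^1\times S^1$, so $[L]=1\pm a\times b$. By (C2),
\[
\Ind(D_\theta)=\pr^*\Ind D(Y)\pm i_Y(a)\times b .
\]
The set $O=\{1<f<2\}$ is an open subset of both $Y$ and $M$. The class $a$ is the extension by zero of $a_O=f^*b'$, where $b'$ generates $K^1_c((1,2))$. The extension of $a_O$ by zero to $M$ is the pullback, under the proper map $\rho$, of a class in $K^1_c([0,\infty))=0$. Hence $i_Y(a)=i_O(a_O)=i_M(0)=0$.
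\end{proof}

\section{Renormalized supertrace of the heat operator}

In this section and the next two, estimates are locally uniform over the base, which is $B$ or $\widehat B$. Unless stated otherwise they hold for every derivative along the base, with constants depending on the derivative.

\subsection{Regularization by an exponential weight}

Let $s>n$ and $0<\eps\leq1$. On a fiber of $M$,
\begin{equation}\label{eq:traceclass}
\text{the inclusion }H^s_\eps\to L^2\text{ has trace norm }O(\eps^{-1}).
\end{equation}
Indeed, take a partition of unity which on the end consists of the translates of one compactly supported function. The $j$th piece of the inclusion has trace norm $O(e^{-\eps j})$.

Call an operator family \emph{uniformly smoothing} if it is smooth with values in the bounded maps $H^{-s}\to H^s$ for all $s$. A uniformly smoothing family $K$ on $M$ is \emph{asymptotically periodic} if
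\[
K=J\wt KJ^*+R,
\]
where $\wt K$ is periodic and uniformly smoothing, and $R$ is smooth in the trace norm. Put $w_\eps=e^{-\eps(\rho+1/2)}$.

\begin{lemma}\label{lem:expansion}
If $K$ is asymptotically periodic, there is a smooth form $\rStr K$ with
\[
\Str(w_\eps K)=\eps^{-1}\tau(\wt K)+\rStr K+o(1)\qquad(\eps\to0).
\]
With $h=\phi^2-\phi^2\circ T^{-1}\in C_c^\infty(\wt Y)$, it is given by
\begin{equation}\label{eq:rstr}
\rStr K=\Str R-\Str(hf\wt K).
\end{equation}
\end{lemma}

\begin{proof}
Since $w_\eps\to1$ strongly and its derivatives are $O(\eps)$, we have $\Str(w_\eps R)\to\Str R$. Since $\phi^2=\sum_{j\geq0}h\circ T^{-j}$, summing a geometric series gives
\[
\Str(w_\eps J\wt KJ^*)=\frac{\Str(he^{-\eps f}\wt K)}{2\sinh(\eps/2)} .
\]
The translates of $h$ sum to $1$, so $\Str(h\wt K)=\tau(\wt K)$. Now expand in $\eps$.
\end{proof}

The same summation over the segments $T^jW_0$ shows that the constant term of $\int_{M/B}w_\eps\AS$ is
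\begin{equation}\label{eq:local}
\omega_0:=\int_{Z/B}\AS-\int_{W_0/B}f\,\AS .
\end{equation}
In particular $\omega_0$ is smooth, even if its two terms are not. Our $\rStr K$ differs from the renormalized supertrace of \cite{mrs,tay1} by the term $-\int_{W_0/B}f\str\wt K(x,x)\,dx$.

\subsection{Heat operator estimates}

\begin{lemma}\label{lem:heat}
For any perturbation $P$, any $s,a\in\R$ and $r\geq0$, on $M$ and on $\wt Y$,
\begin{equation}\label{eq:heat}
\|e^{-uF}\|_{H^s_a\to H^{s+r}_a}\leq Cu^{-r/2}e^{Cu}\qquad(u>0).
\end{equation}
If $P$ is end-periodic, then $e^{-uF}$ is asymptotically periodic. The remainder $R_u=e^{-uF}-Je^{-u\wt F}J^*$ satisfies, for all $m$ and $s$,
\begin{equation}\label{eq:growth}
\|\partial_u^mR_u\|_{L^2\to H^s_1}\leq Ce^{Cu}\qquad(u\geq1).
\end{equation}
\end{lemma}

\begin{proof}
The operator $e^{a\rho}Fe^{-a\rho}-tD^2$ has order $1$. Apply the spectral theorem to $tD^2$ and use a Neumann series. For large $C$, outside the sector $|\arg(\lambda+C)|<\pi/4$, the resolvent $(\lambda-F)^{-1}:H^s_a\to H_a^{s+r}$ exists and is $O(|\lambda|^{r/2-1})$ for $0\leq r\leq2$. Derivatives of $F$ have order $2$, so derivatives of the resolvent obey the same bounds. Cauchy's integral gives \eqref{eq:heat} for $r\leq2$, and the semigroup law gives it for all $r$.

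If $P$ is end-periodic, then $\mathcal C=FJ-J\wt F$ has order $1$ and compactly supported kernel. It therefore maps $H^{s+1}$ to $H^s_1$. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
R_u=e^{-uF}(1-\phi^2)-\int_0^ue^{-(u-v)F}\,\mathcal C\,e^{-v\wt F}J^*\,dv .
\end{equation}
Apply \eqref{eq:heat} with $a=1$ to the left factor and with $a=0$ to the right factor, gaining derivatives from whichever has time at least $u/2$. This shows that $R_u$ is smooth as a map $L^2\to H^s_1$, hence in trace norm, and proves \eqref{eq:growth} for $m=0$. The other cases follow by induction from $\partial_uR_u=-FR_u-\mathcal Ce^{-u\wt F}J^*$.
\end{proof}

\begin{lemma}\label{lem:locality}
Over $\{t<1\}\subset\widehat B$ the following hold as $u\to0$.
\begin{enumerate}[(i)]
\item For $\psi=\phi\circ T^{-2}$, the trace norm of $R_u\psi$ is $O(u^\infty)$.
\item Let $\psi'$ be smooth and compactly supported in an open subset of $M$ on which the geometric data agree with those of a family $X$ with closed fibers. Then $\Str(\psi'e^{-uF})=\Str(\psi'e^{-uF(X)})+O(u^\infty)$. The same holds on $\wt Y$.
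\end{enumerate}
\end{lemma}

\begin{proof}
Here $F$ is a differential operator, and $\mathcal C$ is supported in $\supp d\phi$. Let $\zeta,\zeta'\in C_c^\infty(\wt Y)$ have supports disjoint from $\supp\psi$, with $\zeta'=1$ near $\supp\zeta$. Then
\[
\zeta e^{-u\wt F}\psi=\int_0^ue^{-(u-v)\wt F}\,[\wt F,\zeta]\,\zeta'e^{-v\wt F}\psi\,dv .
\]
Use \eqref{eq:heat} with $r=3/2$. By induction on $j$, for every such $\zeta$ the map $\zeta e^{-u\wt F}\psi:L^2\to H^{j/2}$ is $O(u^{j/4})$. Since $(1-\phi^2)\psi=0$, (i) follows from \eqref{eq:duhamel} and \eqref{eq:traceclass}. For (ii), repeat the argument with $X$ in place of $\wt Y$, with $\psi'$ in place of $\psi$, and with a compactly supported cutoff equal to $1$ near $\supp\psi'$ in place of $\phi$.
\end{proof}

\section{Transgression and the perturbed eta form}

Let $P$ be end-periodic. Write
\[
\omega=\rStr(e^{-\bA^2})=\alpha(t)+dt\wedge\beta(t),\qquad\alpha(t),\beta(t)\in\Omega^\bullet(B).
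\]
Let $\mathcal A_t=d\theta\,\partial_\theta+(\wt A^P_t)_\theta$ be the perturbed Bismut superconnection of the indicial family over $B\times S^1$. With the convention $\int_{S^1}d\theta\wedge\gamma=\int_0^{2\pi}\gamma\,d\theta$, define
\begin{equation}\label{eq:eta}
\epeta(P;t)=\frac1{\pi i}\int_{S^1}\Str\big(\dot{\mathcal A}_te^{-\mathcal A_t^2}\big),\qquad
\epeta(P)=\int_0^\infty\epeta(P;t)\,dt .
\end{equation}
These forms depend on $P$ only through $\wt P$. Convergence is proved in \S\ref{sec:chern}.

\begin{theorem}[Transgression formula]\label{thm:trans}
For every end-periodic perturbation we have, on $\widehat B$,
\begin{equation}\label{eq:trans}
d\omega=-\tau\big([\wt\bA,f]\,e^{-\wt\bA^2}\big).
\end{equation}
In particular $\partial_t\alpha(t)=-\frac12\epeta(P;t)+d_B\beta(t)$.
\end{theorem}

\begin{proof}
Locally $\bA$ is $d$ plus a vertical operator of order $1$. The family $w_\eps e^{-F}$ maps $H^{-s}$ to $H^s_\eps$ for all $s$, so its supercommutator with that vertical operator has supertrace zero. Since $\bA$ commutes with $e^{-F}$,
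\[
d\Str(w_\eps e^{-F})=\Str[\bA,w_\eps e^{-F}]=\Str\big([\bA,w_\eps]e^{-F}\big).
\]
By finite propagation, $[\bA,\rho]$ has order $0$, and $w_\eps^{-1}[\bA,w_\eps]=-\eps[\bA,\rho]+O(\eps^2)$ as an operator on each $H^s$. Together with \eqref{eq:traceclass} this gives
\begin{equation}\label{eq:dweighted}
d\Str(w_\eps e^{-F})=-\eps\Str\big(w_\eps[\bA,\rho]e^{-F}\big)+O(\eps)=O(1).
\end{equation}
So far $P$ need not be periodic. If it is end-periodic, then $[\bA,\rho]J-J[\wt\bA,f]$ has compactly supported kernel. Hence $[\bA,\rho]e^{-F}$ is asymptotically periodic, with periodic part $[\wt\bA,f]e^{-\wt F}$. Apply Lemma \ref{lem:expansion} to both sides of \eqref{eq:dweighted} and compare constant terms. This proves \eqref{eq:trans}.

To find the $dt$ component, expand $\Str e^{-\mathbb B^2}$ in two ways, where $\mathbb B=d\theta\,\partial_\theta+\wt\bA_\theta=dt\,\partial_t+\mathcal A_t$. By \eqref{eq:indicial} we have $\mathbb B^2=\wt\bA_\theta^2-i\,d\theta\,[\wt\bA,f]_\theta$. Duhamel's formula and \eqref{eq:tau} then give
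\[
\int_{S^1}\Str e^{-\mathbb B^2}=2\pi i\,\tau\big([\wt\bA,f]e^{-\wt\bA^2}\big).
\]
On the other hand, $\Str e^{-\mathbb B^2}=\Str e^{-\mathcal A_t^2}-dt\wedge\Str(\dot{\mathcal A}_te^{-\mathcal A_t^2})$. Moving $dt$ past $d\theta$ changes the sign. Thus the coefficient of $dt$ in $\tau([\wt\bA,f]e^{-\wt\bA^2})$ is $\frac12\epeta(P;t)$.
\end{proof}

\begin{remark}[Degree zero]
Let $n$ be even and $P=0$. By the last sentence of the proof, the degree zero part of $\epeta(0;t)$ is
\[
\frac1{2\pi}\int_0^{2\pi}\Str\big(\cl(d_Vf)D_\theta e^{-tD_\theta^2}\big)d\theta
=\frac1{\pi}\int_0^{2\pi}\Tr\big(\cl(d_Vf)D^+_\theta e^{-tD_\theta^-D_\theta^+}\big)d\theta .
\]
The two sides agree because $\Tr(\cl(d_Vf)D_\theta e^{-tD_\theta^2})$ is a multiple of $\partial_\theta\Tr e^{-tD_\theta^2}$. The right side is the integrand of the periodic eta invariant of \cite{mrs}.
\end{remark}

\begin{remark}[Comparison with the earlier eta form]\label{rem:compare}
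The commutator in \eqref{eq:trans} contains the horizontal differential $d_Hf$. The corresponding term is discarded as exact in \cite[Proposition 5.3]{tay1}, but it is needed. Replace $f$ by $f+g$, with $g\leq0$ a function on $B$. The expression for the eta form in \cite[Theorem 5.5]{tay1} does not change, whereas \eqref{eq:local} changes by $-g\int_{Y/B}\AS$. This form need not be closed.

For example, take $B=T^3$ and $Y=B\times T^2$, with the bounding spin structure on the cross-section of the cylinder. Twist by the connection $d+i(g_1\,dx+g_2\,dy)$, where $g_1,g_2\in C^\infty(B)$ are small. The family is Fredholm, and $\int_{Y/B}\AS$ is a nonzero multiple of $dg_1\wedge dg_2$. It suffices to have $dg\wedge dg_1\wedge dg_2\neq0$ somewhere.
\end{remark}

\section{Chern character of the kernel and index bundles}\label{sec:chern}

If $D_P$ is gapped, the projection $\Pi$ onto its kernel is a Riesz projection and so is smooth over $B$. Put $\nabla_0=\Pi A_{[1]}\Pi$. We will see that $\Pi e^{-\nabla_0^2}\Pi$ is asymptotically periodic when $P$ is end-periodic, and we define
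\[
\rch(\nabla_0)=\rStr\big(\Pi e^{-\nabla_0^2}\Pi\big).
\]
For even $n$ and a kernel of finite rank this is the usual Chern character form. For odd $n$ it is zero, since $\nabla_0$ does not involve $\sigma$.

\begin{theorem}[Index formula for gapped families]\label{thm:gapped}
Let $P$ be end-periodic with $D_P$ gapped. Then $\epeta(P)$ and $\int_0^\infty\beta(t)\,dt$ converge in $C^\infty$, and
\[
\rch(\nabla_0)=\int_{Z/B}\AS-\int_{W_0/B}f\,\AS-\frac12\epeta(P)+d_B\int_0^\infty\beta(t)\,dt .
\]
\end{theorem}

\begin{theorem}[Index formula for Fredholm families]\label{thm:fredholm}
Let $P$ be end-periodic with $D_P$ Fredholm. Then $\epeta(P)$ converges in $C^\infty$, and the form $\Xi(P)$ of \eqref{eq:Xi} is closed and represents $\ch(\Ind D_P)$.
\end{theorem}

The first theorem follows from the two limits computed in \S\ref{sec:short} and \S\ref{sec:long}. The second is deduced from it in \S\ref{sec:fred}.

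\subsection{The short-time limit}\label{sec:short}

\begin{proposition}\label{prop:short}
Over $\{t<1\}$ we have $\mu_u^*\omega=\omega_0+O(u^{1/2})$ as $u\to0$.
\end{proposition}

\begin{proof}
Take $\psi$ as in Lemma \ref{lem:locality}, and put $\psi_1=-f\,(\psi-\psi\circ T^{-1})\in C_c^\infty(\wt Y)$. Split $\Str(w_\eps e^{-uF})$ using $1=(1-\psi)+\psi$, and sum the periodic part as in Lemma \ref{lem:expansion}. We obtain
\[
\rStr(e^{-uF})=\Str\big((1-\psi)e^{-uF}\big)+\Str\big(\psi_1e^{-u\wt F}\big)+\Str(R_u\psi).
\]
The last term is $O(u^\infty)$ by Lemma \ref{lem:locality}(i). Divide $1-\psi$ and $\psi_1$ into finitely many functions supported in small coordinate boxes. The geometric data on such a box extend to a family of spheres over a ball in $B$. By Lemma \ref{lem:locality}(ii) and (C1),
\[
\rStr(e^{-\bA_u^2})=\int_{M/B}(1-\psi)\AS+\int_{\wt Y/B}\psi_1\AS+O(u^{1/2}).
\]
The two integrals add up to the constant term of $\int_{M/B}w_\eps\AS$, which is $\omega_0$. Now use \eqref{eq:scaling}.
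\end{proof}

\subsection{The long-time limit}\label{sec:long}

\begin{proposition}\label{prop:long}
Let $P$ be end-periodic with $D_P$ gapped. Then $\Pi e^{-\nabla_0^2}\Pi$ is asymptotically periodic, and over $\{t>2\}$ we have $\mu_u^*\omega=\rch(\nabla_0)+O(u^{-1/2})$ as $u\to\infty$.
\end{proposition}

\begin{proof}
Put $\cD=t^{1/2}D_P$ and write $F=\cD^2+N$. Then $N$ has order $1$ and positive form degree. By Proposition \ref{prop:taubes}, the spectra of $\cD^2$ and $\wt\cD^2$ both miss an interval $(0,c)$.

\emph{Step 1: an unweighted estimate.} With $m=\dim\widehat B+1$,
\[
(\lambda-F)^{-1}=\sum_{j<m}(\lambda-\cD^2)^{-1}\big(N(\lambda-\cD^2)^{-1}\big)^j .
\]
This has a pole of order at most $m$ at $0$, and no other singularity outside $[c,\infty)$. Let $\Gamma$ be the boundary of the sector $|\arg(\lambda-c/2)|\leq\pi/4$. Then
\begin{equation}\label{eq:contour}
e^{-uF}=\operatorname*{Res}_{\lambda=0}e^{-u\lambda}(\lambda-F)^{-1}+\frac1{2\pi i}\int_\Gamma e^{-u\lambda}(\lambda-F)^{-1}d\lambda .
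\end{equation}
The residue is a polynomial in $u$ of degree less than $m$. The integral and its $u$-derivatives are $O(e^{-cu/2})$ on each $H^s$. Since $e^{-uF}=e^{-F}e^{-(u-1)F}$, both statements also hold for maps $H^{-s}\to H^s$. The same applies to $\wt F$. In particular,
\begin{equation}\label{eq:decay}
\|\partial_u^mR_u\|_{L^2\to H^s}\leq Ce^{-cu/2}.
\end{equation}

\emph{Step 2: interpolation.} For an integer $s>n$, H\"older's inequality gives
\[
\|v\|_{H^s_\eps}\leq C\|v\|_{H^s}^{1-\eps}\,\|v\|_{H^s_1}^{\eps}.
\]
By \eqref{eq:growth} and \eqref{eq:decay}, the map $\partial_u^mR_u:L^2\to H^s_\eps$ decays exponentially once $\eps$ is small. By \eqref{eq:traceclass} it decays exponentially in trace norm. The same holds for each derivative along the base, with its own $\eps$.

Integrating $m$ times, we see that $R_u$ is a polynomial in $u$, with coefficients smooth in trace norm, plus a term exponentially small in trace norm. So the residue in \eqref{eq:contour} has asymptotically periodic coefficients. By \eqref{eq:rstr}, the other term of \eqref{eq:contour} has exponentially small renormalized supertrace. After rescaling we conclude that
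\[
\rStr(e^{-\bA_u^2})=\rStr(Q_u)+O(u^{-\infty}),\qquad
Q_u=\frac1{2\pi i}\oint_{|\lambda|=1}e^{-\lambda}(\lambda-\bA_u^2)^{-1}d\lambda
\]
for large $u$, where $Q_u$ is a Laurent polynomial in $u^{1/2}$ with asymptotically periodic coefficients.

\emph{Step 3: the constant coefficient.} It now suffices to show that $Q_u\to\Pi e^{-\nabla_0^2}\Pi$ in operator norm at each point of the base. Indeed, $Q_u$ then has no positive powers, its constant coefficient is this limit, and \eqref{eq:scaling} finishes the proof. The algebra is that of \cite[Theorem 9.19]{bgv}.

Put $\Pi'=1-\Pi$ and $S_u=\Pi+u^{-1/2}\Pi'$. We have $F_{[1]}=[\cD,\bA_{[1]}]$ and $F_{[2]}=\bA_{[1]}^2+[\cD,\bA_{[2]}]$, so $\Pi F_{[1]}\Pi=0$. Therefore
\[
S_u(\lambda-\bA_u^2)S_u\longrightarrow
\begin{pmatrix}\lambda-\Pi F_{[2]}\Pi&-\Pi F_{[1]}\Pi'\\-\Pi'F_{[1]}\Pi&-\cD^2\end{pmatrix}
\]
in norm as maps $H^2\to L^2$, uniformly for $|\lambda|=1$. The lower right entry is invertible because of the gap. Its Schur complement is $\lambda$ minus
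\[
\Pi F_{[2]}\Pi-\Pi F_{[1]}\cD^{-2}\Pi'F_{[1]}\Pi
=\Pi\bA_{[1]}^2\Pi-\Pi\bA_{[1]}\Pi'\bA_{[1]}\Pi=(\Pi\bA_{[1]}\Pi)^2 .
\]
This equals $\nabla_0^2$, since $\Pi$ and $A_{[1]}$ do not depend on $t$. It is nilpotent, so the limiting matrix is invertible. Hence $(\lambda-\bA_u^2)^{-1}\to\Pi(\lambda-\nabla_0^2)^{-1}\Pi$, and we integrate over $|\lambda|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gapped}]
We have $\mu_u^*\omega=\alpha(ut)+u\,dt\wedge\beta(ut)$. Evaluate Proposition \ref{prop:short} and its $t$-derivative at $t=1/2$. It follows that, as $t\to0$, the form $\alpha(t)$ tends to $\omega_0$, while $\partial_t\alpha$ and $\beta$ are $O(t^{-1/2})$. Do the same with Proposition \ref{prop:long} at $t=3$. As $t\to\infty$, the form $\alpha(t)$ tends to $\rch(\nabla_0)$, while $\partial_t\alpha$ and $\beta$ are $O(t^{-3/2})$. These estimates hold in $C^\infty(B)$, so by Theorem \ref{thm:trans} the same bounds hold for $\epeta(P;t)$. Integrate the transgression formula over $(0,\infty)$.
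\end{proof}

\subsection{Fredholm families}\label{sec:fred}

We reduce Theorem \ref{thm:fredholm} to the invertible case, where the kernel is zero. The following general position lemma will be used repeatedly.

\begin{lemma}\label{lem:position}
Let $\mathcal S$ be a vector space of smooth sections of a Hilbert bundle over a closed manifold $B$, whose values at each point span a space of infinite dimension. Then any $v_1,\dots,v_m\in\mathcal S$ can be made linearly independent at every point by arbitrarily small changes within $\mathcal S$.
\end{lemma}

\begin{proof}
By compactness there is a finite-dimensional $\mathcal S_0\subset\mathcal S$ whose values span a space of dimension at least $m+\dim B$ at each point. Suppose that $v_1,\dots,v_{j-1}$ are everywhere independent. Locally in $z$, the condition that $(v_j+v)(z)$ lie in their span imposes at least $\dim B+1$ independent affine equations on $v\in\mathcal S_0$, depending smoothly on $z$. So the set of $v$ which satisfy it for some $z$ has measure zero.
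\end{proof}

For closed fibers the next lemma is due to Melrose and Piazza \cite{mp1,mp2}. We give a proof which allows essential spectrum.

\begin{lemma}\label{lem:invertible}
Let $P$ be any perturbation on an end-periodic fiber bundle, or on a bundle with closed fibers. If $D_P$ is Fredholm and $\Ind D_P=0$, then $D_P+S$ is invertible for some smoothing perturbation $S$ with compactly supported kernel.
\end{lemma}

\begin{proof}
Let $\cH$ be the Hilbert $C(B)$-module of continuous families of $L^2$ sections. Put $\Lambda=(1+D_P^2)^{-1/4}$ and $\Phi=\Lambda D_P\Lambda$. Then $\Phi$ is self-adjoint and invertible modulo the compact operators of $\cH$. We first find a compact self-adjoint $K$, odd if $n$ is even, with $\Phi+K$ invertible.

Let $n$ be even. By Lemma \ref{lem:position} there is a trivial subbundle $V$ of finite rank such that $\Phi^+$ is injective on $V^\perp$. The index is $[V]-[V']$, where $V'=(\Phi^+V^\perp)^\perp$. Enlarging $V$ by a trivial bundle enlarges $V'$ by the same bundle, so we may assume $V\cong V'$. Replace $\Phi^+|_V$ by such an isomorphism.

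Let $n$ be odd. Let $q$ be the positive spectral projection of $\Phi$ in the Calkin algebra of $\cH$. Up to sign, $\Ind D_P$ is the image of $[q]$ under the boundary map to $K^1(B)$.

Testing on rapidly oscillating sections shows that each $D_P^z$ is unbounded above and below. Apply Lemma \ref{lem:position} to the span of the sections $g(D_P)v$, with $v\in C_c^\infty$ and $g$ smooth and compactly supported in a given half-line. Inductively we obtain unit sections $v_j$, $j\neq0$, whose spectral supports lie in disjoint compact intervals tending to $\pm\infty$ as $j\to\pm\infty$. The $v_j$ with $\pm j>0$ span orthogonal direct summands $\cH_\pm\cong\ell^2\otimes C(B)$, on which $\Phi=\pm1$ modulo compact operators.

By Kasparov's stabilization theorem, $\cH\cong\ell^2\otimes C(B)$. The adjointable operators on this module have trivial $K$-theory \cite[\S\S12.2, 13.6]{black}, so $[q]=0$. Hence $q\oplus1_l\oplus0_l$ is homotopic to $0\oplus1_l\oplus0_l$ for some $l$, and so lifts to a projection. Isomorphisms $\cH_\pm\cong\cH_\pm\oplus\cH^l$ identify $q\oplus1_l\oplus0_l$ with $q$. Thus $q$ lifts to a projection $e$. For small $\delta>0$ and $G=\max(|\Phi|,\delta)$, the operator $eGe-(1-e)G(1-e)$ is invertible and differs from $\Phi$ by a compact operator.

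In either parity, $\Lambda$ has dense range. So $K$ is a norm limit of operators $\Lambda S\Lambda$, where $S$ is a finite sum of operators $v\langle v',\cdot\rangle$ with $v,v'\in C_c^\infty$. We may take $S$ self-adjoint, and odd if $n$ is even. For a close approximation $\Lambda(D_P+S)\Lambda$ is invertible. Then $D_P+S$ is injective, self-adjoint and Fredholm on each fiber, hence invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fredholm}]
By Bott periodicity and (C2), every class in $K^n(B)$ is the index of the spin Dirac family on $X=B\times S^n$, twisted by a suitable vector bundle. Choose the bundle so that $\Ind D(X)=-\Ind D_P$. Then $M\sqcup X$ is end-periodic, with compact part $Z\sqcup X$ and the same end. By Lemma \ref{lem:invertible}, a compactly supported perturbation makes $D_P\oplus D(X)$ invertible, and hence gapped since $B$ is compact. This does not change $\wt P$. Theorem \ref{thm:gapped} shows that $\epeta(P)$ converges and that $\int_{X/B}\AS+\Xi(P)$ is exact. By (C2), the form $\int_{X/B}\AS$ represents $-\ch(\Ind D_P)$.
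\end{proof}

\section{Existence of perturbations and the relative index}

The statements in this section do not depend on the choice of $f$. We may therefore assume that every level set of $f$ has measure zero in every fiber. To arrange this, add to $f$ a generic negative function on $Y$. For large $l$, the vanishing of all vertical derivatives of orders $1,\dots,l$ is a condition of codimension greater than $\dim Y$. By jet transversality it then holds nowhere, so each level set in $\wt Y_z$ lies in a countable union of hypersurfaces.

Put $O=\{1<f<2\}$ and $O'=\{\rho<1\}\subset M$. Both sets meet every fiber. Up to null sets, $Y_z=O_z$, and $M_z$ is the disjoint union of $O_z'$ and the $T^jO_z$ with $j\geq0$.

\subsection{Gapped perturbations}

\begin{theorem}\label{thm:gapexists}
If $n$ is even, there is an end-periodic smoothing perturbation $P$ with $D_P$ gapped.
\end{theorem}

\begin{proof}
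Fix $\delta>0$ and $z_0\in B$. By Rellich's lemma, the unit ball of $H^1(\wt Y_{z_0};E^+)$ restricts to a precompact subset of $L^2(O_{z_0})$. This set has a finite $\delta$-net coming from $C_c^\infty(O;E^+)$. Since the level sets of $f$ are null, multiplication by the indicator function of $O_z$ is strongly continuous in $z$. So the same sections give a $2\delta$-net for $z$ near $z_0$.

Collect these sections over a finite cover of $B$, and make them everywhere independent by Lemma \ref{lem:position}. The projection $e$ onto their span has smooth kernel with compact support in $O\times_BO$, and
\[
\|(1-e)(v|_{O_z})\|\leq3\delta\|v\|_{H^1}\qquad\text{for all }z\text{ and }v.
\]
Construct $e'$ on $O'$ in the same way. Then $\Pi_0=e'+\sum_{j\geq0}T^jeT^{-j}$ is an end-periodic smoothing projection on $L^2(M_z;E^+)$.

Suppose that $v\in H^1$ and $\Pi_0v=0$. Apply the estimate on each $T^jO_z$ to $v$ times the translate of a fixed cutoff equal to $1$ on $O$, and likewise on $O'_z$. Summing gives
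\[
\|v\|^2\leq C\delta^2\|v\|^2_{H^1}\leq C'\delta^2\big(\|v\|^2+\|D^+v\|^2\big),
\]
with $C'$ independent of $\delta$ and $z$. For small $\delta$ it follows that $\|D^+v\|\geq\|v\|$. Put $P^+=-D^+\Pi_0$ and $P^-=(P^+)^*$. Then $D_P^+=D^+(1-\Pi_0)$ vanishes on the range of $\Pi_0$, and is bounded below by $1$ on its orthogonal complement. So the spectrum of $D_P^2$ misses $(0,1)$.
\end{proof}

\subsection{Fredholm perturbations}

\begin{theorem}\label{thm:obstruction}
A perturbation $P$ of period $k$ with $D_P$ Fredholm exists if and only if $k\Ind D(Y)=0$, and it can then be taken to be smoothing. If $D_P$ is Fredholm for some perturbation $P$, periodic or not, then $\Ind D(Y)$ has finite order.
\end{theorem}

\begin{proof}
The Dirac family of $\wt Y/T^k$ is $\bigoplus_{j=0}^{k-1}D_{2\pi j/k}$, whose index is $k\Ind D(Y)$. So for the first assertion we may take $k=1$. If $D_P$ is Fredholm, then $D_{P,0}$ is an invertible bounded perturbation of $D(Y)$ by Proposition \ref{prop:taubes}. Hence $\Ind D(Y)=0$.

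Conversely, let $\Ind D(Y)=0$. By Proposition \ref{prop:cobordism} and Lemma \ref{lem:invertible}, there is a smoothing perturbation $Q_\theta$ over $B\times S^1$ with $D_\theta+Q_\theta$ invertible. Define $Q$ by \eqref{eq:kernel}. Integration by parts in $\theta$ shows that its kernel decreases rapidly in $|f(x)-f(y)|$. Multiply this kernel by $\zeta((f(x)-f(y))/l)$, where $\zeta\in C_c^\infty(\R)$ is real, even and equal to $1$ near $0$. The result is a periodic smoothing perturbation $\wt P$. By Schur's test, $\wt P\to Q$ in norm as $l\to\infty$, uniformly over $B$. So $\wt D+\wt P$ is invertible for large $l$, and $P=J\wt PJ^*$ is as required.

Now let $P$ be any perturbation with $D_P$ Fredholm. As in the proof of Theorem \ref{thm:fredholm}, we may assume that $D_P$ is invertible without changing $Y$. Put $\Omega_\eps=\eps\Str(w_\eps e^{-F})$. Let $\gamma$ be a smooth cycle in $B$, and fix $t_1\geq6$. By \eqref{eq:dweighted} and Stokes' theorem,
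\[
\int_{\gamma\times\{t_1\}}\Omega_\eps-\int_{\gamma\times\{1\}}\Omega_\eps\longrightarrow0\qquad(\eps\to0).
\]
At $t=1$ the perturbation is switched off. There $\Omega_\eps\to\tau(e^{-\wt A^2})$, which represents $\ch\Ind D(Y)$ by \eqref{eq:tau} and (C2).

For the other term use \eqref{eq:contour} at $t=3$, with $u=t_1/3$. This formula does not need periodicity, and its residue is now zero. By \eqref{eq:scaling} and \eqref{eq:traceclass}, the restriction of $\Omega_\eps$ to $t=t_1$ is $O(e^{-c't_1})$ for some $c'>0$, uniformly in $\eps$. Let $\eps\to0$ and then $t_1\to\infty$. We find that $\ch\Ind D(Y)$ vanishes on every cycle, so $\Ind D(Y)$ is a torsion class.
\end{proof}

\begin{example}\label{ex:signature}
Let $B$ be a point and $D$ the signature operator. Take $Y=(S^1\times S^3)\#(S^2\times S^2)$, with $Z$ a ball. Then $H^2(Y;L_\theta)\neq0$ for all real $\theta$, so no $D^+_\theta$ is invertible. By the analytic Fredholm theorem the same holds for complex $\theta$. By \cite[Lemma 4.3]{tau}, no choice of metric or weight makes $D^+$ Fredholm. The signature of $Y$ is zero, however, so Fredholm perturbations exist and Theorem \ref{thm:fredholm} applies. For $Y=(S^1\times S^3)\#\mathbb{CP}^2$ there is no Fredholm perturbation, but Theorems \ref{thm:gapexists} and \ref{thm:gapped} still apply.
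\end{example}

\begin{example}
Let $B=\mathbb{RP}^2$ and let $x\in K^0(B)$ have order two. Choose a vector bundle on $B\times S^2$, trivial over $B\times\{\mathrm{pt}\}$, whose reduced class is $x$ times the Bott class. Pull it back to $Y=B\times T^2$ by collapsing the complement of a small disc, and twist the spin Dirac family by it. Then $\Ind D(Y)=x$. The lift to a half-cylinder extends over a cap, giving an end-periodic family on $B\times\R^2$. It has Fredholm perturbations of period two, but none of period one.
\end{example}

\begin{remark}\label{rem:enlarge}
Suppose that $n$ is odd, $P$ is end-periodic and $D_P$ is gapped. Adding the kernel projection makes $D_{P,0}$ invertible, so $\Ind D(Y)=0$. Thus Theorem \ref{thm:gapexists} cannot extend to odd $n$ when $\Ind D(Y)\neq0$.

In either parity, the obstruction can be removed by enlarging $M$. Let $Y^{\mathrm{op}}$ be $Y$ with the opposite grading if $n$ is even, and the opposite Clifford action if $n$ is odd. Then $M\sqcup(\mathbb N\times Y^{\mathrm{op}})$, with $f=j$ on the $j$th copy, is end-periodic. Its furled-up family $Y\sqcup Y^{\mathrm{op}}$ has index zero. So it always has Fredholm end-periodic perturbations, to which Theorem \ref{thm:fredholm} applies.
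\end{remark}

\subsection{The relative index}

Put $B'=B$ for even $n$ and $B'=B\times\R$ for odd $n$. Then $K^n(B)=K^0_c(B')$ and $K^{n-1}(B\times S^1)=K_c^{-1}(B'\times S^1)$. A class in the latter group is represented by a family of loops of invertible matrices. Taking the index bundle of the associated Toeplitz operators defines
\[
\pr_!:K^{n-1}(B\times S^1)\to K^n(B).
\]
By Atiyah's proof of Bott periodicity \cite{atiyah}, this map is integration over the suitably oriented circle, and it is surjective.

Let $P_0,P_1$ be end-periodic, with $D_{P_0}$ and $D_{P_1}$ Fredholm. The linear path from $D_{P_0,\theta}$ to $D_{P_1,\theta}$ has invertible endpoints. Its index is a class $\sfl(P_0,P_1)\in K^{n-1}(B\times S^1)$, the higher spectral flow of Dai and Zhang \cite{dz}. The last step of the following proof is a family version of the winding number formula of \cite{tay2}.

\begin{theorem}[Relative index formula]\label{thm:relative}
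In $K^n(B)$ we have
\[
\Ind D_{P_1}-\Ind D_{P_0}=\pr_!\,\sfl(P_0,P_1).
\]
\end{theorem}

\begin{proof}
For $j=0,1$ let $G_j$ be the family over $B'$ given by $D_{P_j}^+$ for even $n$, and by $D_{P_j}+is$ for odd $n$. Put $K=(\wt G_1-\wt G_0)\wt G_0^{-1}$. Then $K_\theta$ is a continuous family of compact operators vanishing at infinity in $B'$, and $1+K_\theta$ is invertible. The linear path is $(1+rK_\theta)\wt G_{0,\theta}$ for $0\leq r\leq1$, so $1+K_\theta$ represents $\sfl(P_0,P_1)$. On $M$,
\[
(1+JKJ^*)G_0-G_1=JK(J^*G_0-\wt G_0J^*)+\big(J(\wt G_1-\wt G_0)J^*-(G_1-G_0)\big).
\]
Both terms on the right are bounded on $L^2$, uniformly over $B'$, and factor through restriction to a compact set. They are therefore compact from $H^1$ to $L^2$. So the linear homotopy from $G_1$ to $(1+JKJ^*)G_0$ consists of Fredholm operators, which for odd $n$ are invertible when $|s|$ is large. Hence
\[
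\Ind D_{P_1}-\Ind D_{P_0}=\Ind(1+JKJ^*).
\]

Sections in $C_c^\infty(O;E)$ are dense in each $L^2(Y_z)$. By Lemma \ref{lem:position} and compactness, there are fiberwise orthonormal $v_1,\dots,v_m\in C_c^\infty(O;E)$ such that $K_\theta$ is uniformly as close as we like to its compression to the span of the $e^{i\theta f}v_l$. For even $n$ we take the $v_l$ in $E^-$. Replacing $K_\theta$ by this compression changes neither the class of $1+K_\theta$ nor $\Ind(1+JKJ^*)$.

The translates of the $v_l$ span a copy of $\ell^2(\Z;\mathbb C^m)$. On it $1+K$ is now the Laurent operator whose symbol is the matrix of $1+K_\theta$, and on its complement $K=0$. Up to a family of finite rank, $1+JKJ^*$ is thus the direct sum of the corresponding Toeplitz operator and an identity operator.
\end{proof}

\begin{corollary}\label{cor:all}
Suppose that $k\Ind D(Y)=0$. Then every class in $K^n(B)$ equals $\Ind D_P$ for a smoothing perturbation $P$ of period $k$, and there is such a $P$ with $D_P$ invertible.
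\end{corollary}

\begin{proof}
We may take $k=1$. Choose a smoothing $P_0$ by Theorem \ref{thm:obstruction}, and let $\cD=(D_{P_0,\theta})$, an invertible family over $B\times S^1$. Given $y\in K^{n-1}(B\times S^1)$, we construct a smoothing $Q$ such that the linear path from $\cD$ to $\cD+Q$ has invertible endpoints and spectral flow $y$.

For even $n$, represent $y$ by a smooth map $g:B\times S^1\to U(m)$. Let $g$ act on a trivial bundle of rank $m$ spanned by smooth sections of $E^-\otimes L$, and as the identity on its complement. Put $Q^+=(g-1)\cD^+$ and $Q^-=(Q^+)^*$.

For odd $n$, let $V_\pm$ be vector bundles on $B\times S^1$. By Lemma \ref{lem:position}, we can embed $V_+$ in the negative and $V_-$ in the positive spectral subspaces of $\cD$, as bundles of smooth sections. Let $e_\pm$ be the projections onto them, and put $Q=2|\cD|^{1/2}(e_+-e_-)|\cD|^{1/2}$. The path
\[
\cD+rQ=|\cD|^{1/2}\big(\operatorname{sgn}\cD+2r(e_+-e_-)\big)|\cD|^{1/2}
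\]
fails to be invertible only at $r=1/2$, where $V_+$ crosses zero upwards and $V_-$ downwards. Its spectral flow is $[V_+]-[V_-]$ up to a universal sign, and we choose $V_\pm$ to make it $y$.

Truncate the periodic kernel of $Q$ as in the proof of Theorem \ref{thm:obstruction}, transfer it to $M$, and add it to $P_0$. This gives a smoothing $P_1$ with $\sfl(P_0,P_1)=y$. Since $\pr_!$ is surjective, Theorem \ref{thm:relative} shows that every index occurs. Finally, take a perturbation of index zero and apply Lemma \ref{lem:invertible}.
\end{proof}

\end{document}
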